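# Sharp minimax rates for discriminant analysis with errors in variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two samples with densities $f$ and $g$ with respect to a measure $Q$ are observed with additive noise, and the set $\{f\ge g\}$ is to be estimated. Under a margin assumption of order $\alpha$ and a Hölder assumption on $f-g$, Loustau and Marteau stated a lower bound for $\alpha\le1$, conjectured it for all $\alpha$, and proposed its exponent as the minimax one. We prove the conjecture with a stronger bound. We also show that their exponent is one point of a scale of sharp exponents, indexed by the mass that $Q$ gives to its low-density regions. For $\alpha>0$, the rate is faster than theirs under the hypotheses of their upper bound, and slower for the least favourable $Q$. Finally, for all values of the parameters, we find the minimax exponent when $Q$ is arbitrary and unknown. In that setting fast rates never occur.

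## 1. Introduction

Consider two independent i.i.d. samples $(X^{(1)}_j)_{j\le n_1}$ and $(X^{(2)}_j)_{j\le n_2}$ in $\mathbb R^d$. They have densities $f$ and $g$ with respect to a $\sigma$-finite measure $dQ=\mu\,dx$. A classifier is a subset $G$ of a compact set $K$, and the Bayes classifier is $G_K^\star=\{x\in K: f(x)\ge g(x)\}$. In the errors-in-variables model one only observes
$$Z_j^{(i)}=X_j^{(i)}+\varepsilon_j^{(i)},$$
where the errors are i.i.d., independent of the samples, and have a known density $\eta$. We put $n=n_1\wedge n_2$ and use the two losses
$$d_{f,g}(G,G_K^\star)=\int_{G\Delta G_K^\star}|f-g|\,dQ,\qquad d_\Delta(G,G_K^\star)=Q(G\Delta G_K^\star).$$
The first is twice the excess risk. We write $d_\square$ for either loss, and set $\iota=1$ for $d_{f,g}$ and $\iota=0$ for $d_\Delta$.

Without noise, Mammen and Tsybakov [9] showed that a margin assumption of order $\alpha$ can give fast rates, that is, rates faster than $n^{-1/2}$. For a $\gamma$-Hölder regression function, Audibert and Tsybakov [1] obtained the exponent $\gamma(1+\alpha)/(2\gamma+d)$ when the design density is bounded below. They obtained $\gamma(1+\alpha)/(\gamma(2+\alpha)+d)$ when it is only bounded above. See [10] for level sets and [4] for tail conditions on the design.

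The noisy problem was introduced by Loustau and Marteau [7], using deconvolution methods as in [2, 3]. It was studied further in [6], and under boundary assumptions in [8]. Let $\bar\beta$ be the total degree of ill-posedness of the noise, and define
$$\tau(\kappa)=\frac{\gamma(\alpha+\iota)}{2\gamma(1+\alpha/\kappa)+2\bar\beta+d},\qquad 1\le\kappa\le\infty .$$
The exponent of [7] is $\tau(2)$. Theorem 1 of [7] gives the lower bound $n^{-\tau(2)}$ for $\alpha\le1$ and a special measure $Q_0$, whose construction depends on $n$. The bound is conjectured there for all $\alpha$. Theorem 2 of [7] gives the upper bound $n^{-\tau(2)}$ when $\mu$ is Hölder and bounded below. To our knowledge these are the best published results for this model. They concern different measures, and we show that for $\alpha>0$ both can be improved.

- The conjecture holds for every $\alpha\ge0$, with a measure $Q_0$ that does not depend on $n$. The exponent can be taken arbitrarily close to $\tau(1)$ (Theorem 1 and Corollary 1).
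- If $Q$ is locally regular and $Q\{\mu\le u\}\lesssim u^\kappa$, the rate $n^{-\tau(\kappa)}$ is attained (Theorem 2). It is optimal when $\alpha\gamma(1-1/\kappa)\le d$. The hypotheses of [7, Theorem 2] correspond to $\kappa=\infty$.
- If $Q$ is arbitrary and unknown, we find the minimax exponent for all $\alpha,\gamma,\bar\beta,d$ (Theorem 3). It has a phase transition at $(\gamma-1)(\bar\beta-1/2)=1$.

The mechanism is as follows. On a cube of side $h$ where $\mu\approx w$, a Hölder perturbation changes the Lebesgue density of $X$ by $wh^\gamma$. With direct observations, the stochastic error $\sqrt{w/(nh^d)}$ decreases with $w$. With errors in variables it does not, because observations from other regions fall into the cube. It is then of order $h^{-\bar\beta}/\sqrt{nh^d}$, so low-density regions cost more than in the direct case.

Section 2 gives the assumptions and the lower bound, and Section 3 the classifiers and their rates. Section 4 summarizes the results and says what remains open. The proofs are in Section 5, and four technical lemmas are in the Appendix.

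## 2. Lower bound

### 2.1. Model setting

The set $K$ has non-empty interior. We write $\nu=f-g$, $B(x,r)=x+[-r,r]^d$ and $K^r=\bigcup_{x\in K}B(x,r)$. The first three assumptions are those of [7].

**Margin assumption.** For $0<t<t_0$, $\;Q\{x\in K:|\nu(x)|\le t\}\le c_2t^\alpha$.

**Plug-in assumption.** $\nu\in\Sigma(\gamma,L)$. That is, $|\nu(y)-p_{\nu,x}(y)|\le L\|x-y\|^\gamma$ for all $x,y$, where $p_{\nu,x}$ is the Taylor polynomial at $x$ whose degree $\ell$ is the largest integer strictly less than $\gamma$.

**Noise assumption.** The density $\eta(x)=\prod_i\eta_i(x_i)$ is bounded, and the Fourier transforms $\mathcal F[\eta_i]$ do not vanish. For some $\beta_i>1/2$ and all large $|\xi|$,
$$|\mathcal F[\eta_i](\xi)|\asymp|\xi|^{-\beta_i},\qquad |\mathcal F[\eta_i]'(\xi)|\lesssim|\xi|^{-\beta_i}.$$

The Noise assumption is in force throughout. We put $\bar\beta=\sum_i\beta_i$ and $s=\bar\beta+d/2$. Let $\mathcal F_{\rm plug}(Q)$ be the set of pairs of $Q$-densities satisfying the Margin and Plug-in assumptions, and let
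$$\mathcal R_n(Q)=\inf_{\hat G}\sup_{(f,g)\in\mathcal F_{\rm plug}(Q)}\mathbb E\,d_\square(\hat G,G_K^\star).$$

**Design assumption $D(\kappa)$.** The measure $Q$ is locally finite, and there are $c_3,c_4,r_1>0$ such that:

(a) for all $x\in K$ with $\mu(x)>0$ and all $r\le r_1$,
$$\mathrm{Leb}\{y\in B(x,r):\mu(y)\ge c_3r^{-d}Q(B(x,2r))\}\ge c_3r^d;$$

(b) $Q\{x\in K^{r_1}:\mu(x)\le u\}\le c_4u^\kappa$ for all $u>0$. For $\kappa=\infty$ this means that $\mu\ge1/c_4$ $Q$-almost everywhere on $K^{r_1}$.

Part (a) is a local form of the strong density assumption of [1]. Part (b) is a tail assumption in the style of [4], and it always holds for $\kappa=1$. A density that is bounded above and below near $K$ satisfies $D(\infty)$. The density $|x_1|^\zeta$, $\zeta>0$, satisfies $D(1+1/\zeta)$.

### 2.2. Lower bound for the Plug-in assumption

**Theorem 1.** *Let $\alpha\ge0$ and $\gamma,L,c_2,t_0>0$.*

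*(i) Let $1<\kappa\le\infty$ and $\alpha\gamma(1-1/\kappa)\le d$. There is a measure $Q_0$, independent of $n$, with bounded density and satisfying $D(\kappa)$, such that*
$$\liminf_{n\to\infty}n^{\tau(\kappa)}\mathcal R_n(Q_0)>0 .$$

*(ii) For every $\alpha$, there are measures $Q_n$ with uniformly bounded densities, satisfying $D(1)$ with fixed constants, such that $\liminf n^{\tau(1)}\mathcal R_n(Q_n)>0$.*

*(iii) Suppose that $\alpha\gamma<1$ or $\alpha=1\le\gamma$, and that $c_2$ is large enough. Then $\liminf n^{\tau(\infty)}\mathcal R_n(\mathrm{Leb})>0$.*

All the densities $f,g$ used in the proof are uniformly bounded. Letting $\kappa\downarrow1$ in (i) gives the following.

**Corollary 1.** *For every $\alpha\ge0$ there is a fixed $Q_0$ with $\liminf n^{\tau(2)}\mathcal R_n(Q_0)>0$, as conjectured in [7]. If $\alpha>0$, then $\tau(2)$ can be replaced by any exponent larger than $\tau(1)$, and $\tau(1)<\min\{\tau(2),1/2\}$.*

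The new point in the construction is the use of finite differences. They give compactly supported perturbations with many vanishing moments, which can stay away from zero on the support of $Q_0$. This removes the restriction $\alpha\le1$.

## 3. Upper bounds

### 3.1. Estimation of $G_K^\star$

For $\phi\in C_c^\infty(\mathbb R^d)$, define $\phi^\eta$ by $\mathcal F[\phi^\eta](\xi)=\mathcal F[\phi](\xi)/\mathcal F[\eta](-\xi)$. Then $\mathbb E\phi^\eta(x+\varepsilon)=\phi(x)$ for all $x$. Hence
$$\hat\theta(\phi)=\frac1{n_1}\sum_j\phi^\eta(Z^{(1)}_j)-\frac1{n_2}\sum_j\phi^\eta(Z_j^{(2)})$$
is an unbiased estimator of $\theta(\phi)=\int\phi\,\nu\,dQ$, and it does not use $Q$.

Fix a smooth function $\chi$ with $\mathbf 1_{B(0,1)}\le\chi\le\mathbf 1_{B(0,2)}$. Let $U$ be the vector of monomials of degree at most $\ell$. For $h>0$ put
$$\Gamma(x)=h^{-d}\int(\chi UU^\top)\Big(\frac{y-x}h\Big)dQ(y),\qquad \phi_x(y)=h^{-d}\,U(0)^\top\Gamma(x)^{-1}(\chi U)\Big(\frac{y-x}h\Big),$$
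with $\phi_x=0$ if $\Gamma(x)$ is singular. This gives a deconvolution version of the local polynomial classifier of [1]:
$$\hat G=\{x\in K:\hat\theta(\phi_x)\ge0\}.\tag{3.1}$$

### 3.2. Upper bound

**Theorem 2.** *Let $\alpha\ge0$ and $\gamma>0$, and let $Q$ satisfy $D(\kappa)$ with $1\le\kappa\le\infty$. Take $h=n^{-1/(2\gamma(1+\alpha/\kappa)+2s)}$ in (3.1). Then, for $n$ large,*
$$\sup_{(f,g)\in\mathcal F_{\rm plug}(Q)}\mathbb E\,d_\square(\hat G,G_K^\star)\le Cn^{-\tau(\kappa)},$$
*where $C$ depends on $Q$ only through $\kappa,c_3,c_4,r_1$.*

No smoothness of $\mu$ is needed. Under the hypotheses of [7, Theorem 2] we obtain $\tau(\infty)$, which exceeds $\tau(2)$ whenever $\alpha>0$. By Theorem 1, the exponent $\tau(\kappa)$ is optimal under $D(\kappa)$ when $\alpha\gamma(1-1/\kappa)\le d$. For $\kappa=1$ this is no restriction.

### 3.3. Upper bound for an arbitrary measure

We now drop the Design assumption. Fix a compact neighbourhood $K'$ of $K$. Let $\mathcal F^\circ_{\rm plug}(Q)$ consist of the pairs in $\mathcal F_{\rm plug}(Q)$ for which $\|\nu\|_\infty\le L$ and the Margin assumption holds on $K'$. The pairs used for Theorem 1(i) and (ii) belong to this class. Define
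$$b_0=\frac{\bar\beta+d/2}{\gamma},\qquad b_1=\bar\beta-\frac12+\frac{d-1}{2\gamma},\qquad b=b_0\vee b_1,\qquad \tau^\circ=\frac{\alpha+\iota}{2(1+\alpha+b)}.$$
Note that $\gamma(b_1-b_0)=(\gamma-1)(\bar\beta-1/2)-1$.

The classifier is an empirical risk minimizer over smoothed signs of piecewise polynomials. Let $\mathcal V=\{\nu\in\Sigma(\gamma,L):\|\nu\|_\infty\le L\}$ and take $\nu\in\mathcal V$. For a dyadic cube $I$ with centre $x_I$ and half-side $\lambda$, put $u_I(y)=\lambda^{-\gamma}\nu(x_I+\lambda y)$. Call $I$ *active* if $u_I$ has a zero in $B(0,2)$.

- If $I$ is active, let $P_I$ be the Taylor polynomial of $u_I$ at $0$, with its coefficients rounded to integers.
- Otherwise, let $P_I=\pm1$ be the sign of $u_I$ on $B(0,2)$.

Let $h\asymp n^{-1/(2\gamma(1+\alpha+b))}$ be a power of $2$, and let $\mathcal I$ be the set of dyadic cubes of half-side $h$ that meet $K$. Fix a smooth odd non-decreasing function $S$ with $S=1$ on $[1,\infty)$, and put
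$$\Phi=\sum_{I\in\mathcal I}\big(\chi\cdot S(P_I)\big)\Big(\frac{\cdot-x_I}{h}\Big).\tag{3.2}$$
As $\nu$ ranges over $\mathcal V$, only finitely many families $(P_I)_{I\in\mathcal I}$ arise. Let $(\hat P_I)$ maximize $\hat\theta(\Phi)$ among them, and define
$$\hat G^\circ=\bigcup_{I\in\mathcal I}\{x\in I\cap K:\hat P_I((x-x_I)/h)\ge0\}.$$
This classifier does not depend on $Q$.

**Theorem 3.** *For all $\alpha\ge0$, $\gamma>0$ and $n$ large,*
$$c\,n^{-\tau^\circ}\le\inf_{\hat G}\ \sup_Q\ \sup_{(f,g)\in\mathcal F^\circ_{\rm plug}(Q)}\mathbb E\,d_\square(\hat G,G_K^\star)\le C\Lambda_n\,n^{-\tau^\circ},$$
*and $\hat G^\circ$ attains the upper bound. Here $\Lambda_n=1$ if $b_1<b_0$, or if $b_1>b_0$ and $d\ge2$. Otherwise $\Lambda_n=(\log n)^{3/2}$.*

Since $\tau^\circ<1/2$, no margin or smoothness parameter gives fast rates here. If $b_1\le b_0$, in particular if $\gamma\le1$, then $\tau^\circ=\tau(1)$. By Theorem 1(ii), knowing $Q$ then does not improve the worst-case exponent. For large $\gamma$ it can help, as the next result shows.

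**Proposition 1.** *If $\gamma>s$, then for $n$ large*
$$\sup_Q\ \inf_{\hat G}\ \sup_{(f,g)\in\mathcal F^\circ_{\rm plug}(Q)}\mathbb E\,d_\square(\hat G,G_K^\star)\le Cn^{-(\alpha+\iota)/(2(2+\alpha))}.$$
*For Laplace noise $\eta(x)=2^{-d}e^{-\|x\|_1}$, this rate is exact.*

This rate corresponds to $b=1$, and in the Laplace case $b_0<1<b_1$. Part (a) of the Design assumption therefore cannot be dropped from Theorem 2.

## 4. Conclusion

The exponents for the excess risk are as follows.

| Measure $Q$ | Exponent attained | Shown optimal when |
|---|---|---|
| Lebesgue | $\frac{\gamma(1+\alpha)}{2\gamma+2\bar\beta+d}$ | $\alpha\gamma<1$ or $\alpha=1\le\gamma$ |
| Known, in $D(\kappa)$ | $\frac{\gamma(1+\alpha)}{2\gamma(1+\alpha/\kappa)+2\bar\beta+d}$ | $\alpha\gamma(1-1/\kappa)\le d$ |
| Arbitrary and unknown | $\frac{1+\alpha}{2(1+\alpha+b_0\vee b_1)}$ | always |

Several points remain open. We do not claim that Theorem 2 is sharp outside the ranges in the table, or that the logarithm in Theorem 3 is necessary. When $b_1>b_0$, the lower bound of Theorem 3 uses uniformly bounded densities $\mu$ only if $\alpha\ge1$. Finally, for a known but irregular $Q$, the worst-case exponent is determined here only when $b_1\le b_0$ and in the Laplace case of Proposition 1.

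## 5. Proofs

The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, do not depend on $n$ or $(f,g)$. We always take $n$ large. We use the following standard facts.

- If $\gamma>1$ and $u\in\Sigma(\gamma,L)$, then $\partial_iu\in\Sigma(\gamma-1,CL)$.
- The elements of $\mathcal V$ have uniformly bounded derivatives up to order $\ell$.
- A sum of disjointly supported bumps $h_j^\gamma F((\cdot-x_j)/h_j)$, with $F$ compactly supported and $\gamma$-Hölder and $h_j\le1$, lies in $\Sigma(\gamma,C)$.

For small $t$ the Margin assumption gives
$$d_\Delta(G,G_K^\star)\le c_2t^\alpha+t^{-1}d_{f,g}(G,G_K^\star).\tag{5.1}$$
Each upper bound below has the form $\mathbb E\,d_{f,g}\lesssim t^{1+\alpha}$, possibly with a factor $\Lambda_n$. By (5.1) it therefore suffices to treat $d_{f,g}$.

### 5.1. Proof of Theorem 1

Assume that $n=n_1$; otherwise exchange the roles of the samples. After a translation, fix $r_0\le1$ such that $B(0,r_0)\subset K$ and $2r_0\|\eta_1\|_\infty\le1/4$. Put
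$$\varpi(x)=\prod_i\frac1{\pi(1+x_i^2)},\qquad \mu_0=\varpi\,\mathbf 1_{\{|x_1|\ge r_0\}}.$$
Let $\nu_0$ be a smooth odd function of $x_1$ that vanishes for $|x_1|\le r_0/2$ and equals $\operatorname{sign}(x_1)$ for $|x_1|\ge3r_0/4$. For a large fixed integer $N$, define the mixed finite difference
$$\Delta_\delta\Psi=\sum_{k\in\{0,\dots,N\}^d}(-1)^{k_1+\dots+k_d}\binom Nk\Psi(\cdot-\delta k),\qquad\binom Nk=\prod_i\binom N{k_i}.$$

#### 5.1.1. Reduction to a hypercube

We use Assouad's method (see [1, 11]). Suppose we have triplets $(\mu_\sigma,f_\sigma,g_\sigma)$, $\sigma\in\{\pm1\}^J$, disjoint sets $A_j\subset K$, and numbers $t,w,\delta$ with the following properties.

- **(A1)** $g_\sigma\mu_\sigma$ does not depend on $\sigma$, and $f_\sigma\mu_\sigma\ge c\mu_0$.
- **(A2)** On $A_j$, $\sigma_j\nu_\sigma\ge ct$ and $\mu_\sigma\ge cw$. Moreover $w\sum_j\mathrm{Leb}(A_j)\ge ct^\alpha$.
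- **(A3)** Flipping $\sigma_j$ changes $\nu_\sigma\mu_\sigma$ by $\pm\Delta_\delta\Psi_j$, where $\Psi_j$ is supported in $B(0,1)$, $\|\Psi_j\|_1\le C$ and $\delta^{2\bar\beta}\|\Psi_j\|_2^2\le C/n$.

In every application $\delta$ is of the order of a negative power of $n$ that does not depend on $N$. We may thus choose $N$ so that $\delta^N\le1/n$.

By Lemma A.1, flipping $\sigma_j$ moves the law of $Z^{(1)}_1$ by at most $C/n$ in squared Hellinger distance. It leaves the second sample unchanged. The two error probabilities of any test of $\sigma_j$ therefore sum to at least $\frac12(1-C/n)^{2n}\ge c$.

For $x\in A_j$, the event $\{x\in\hat G\}$ is such a test. Averaging over $\sigma$, integrating over $x$ and using (A2), we obtain
$$\max_\sigma\mathbb E_\sigma d_\square(\hat G,G_K^\star)\gtrsim t^{\alpha+\iota}.\tag{5.2}$$

#### 5.1.2. Construction of the triplet

Let $\varphi\in C_c^\infty((0,1)^d)$ equal $1$ on $[1/4,3/4]^d$. Let $m$ be the $\mathbb Z^d$-periodic extension of the indicator of $[1/4,3/4]^d$. An *$h$-cell* is a cube $x_j+[0,(N+1)h)^d$ with $x_j\in(N+1)h\mathbb Z^d$. To it we attach
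$$\psi_j=h^\gamma\Delta_h\big[\varphi((\cdot-x_j)/h)\big],\qquad A_j=x_j+h[1/4,3/4]^d.$$
The function $\psi_j$ is supported in the cell and equals $h^\gamma$ on $A_j$. It satisfies $|\psi_j|\ge h^\gamma$ wherever $m(\cdot/h)=1$ in the cell, and
$$\psi_j\,m(\cdot/h)=h^\gamma\Delta_h\mathbf 1_{A_j}.\tag{5.3}$$

We first treat (i) with $\alpha>0$. Put $a=\alpha\gamma(1-1/\kappa)/d\in(0,1]$ and, for $k\ge1$,
$$\rho_k=\frac{r_0}{2\cdot4^{k}},\qquad h_k=\frac{\rho_k^{1/a}}{4(N+1)},\qquad w_k=h_k^{\alpha\gamma/\kappa}.$$
Let $D_k$ be the union of the $h_k$-cells contained in $[\rho_k,2\rho_k]^d$. It is a cube of side at least $\rho_k/2$. Define $dQ_0=\mu\,dx$ and the densities by
$$\mu=\varsigma_2\Big(\mu_0+\sum_kw_k\,m(\cdot/h_k)\mathbf 1_{D_k}\Big),\qquad \nu_\sigma=\varsigma_1\Big(\nu_0+\sum_j\sigma_j\psi_j\Big),$$
$$g=1/Q_0(\mathbb R^d),\qquad f_\sigma=g+\nu_\sigma .$$
Here $j$ runs over the cells of all the blocks $D_k$. The constants $\varsigma_1$ and then $\varsigma_2$ are chosen small.

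#### 5.1.3. Checking the assumptions

For $\varsigma_1$ small, $\nu_\sigma\in\mathcal V$. The function $\nu_0\mu_0$ is odd in $x_1$, and the right side of (5.3) has integral zero. Hence $\int\nu_\sigma\,dQ_0=0$. For $\varsigma_2$ small we have $f_\sigma\ge g/2$, so $f_\sigma$ is a density and (A1) holds.

*Margin.* We have
$$Q_0(D_k)\asymp\varsigma_2w_k\rho_k^d\asymp\varsigma_2h_k^{\alpha\gamma}.\tag{5.4}$$
Also $|\nu_\sigma|\ge\varsigma_1h_k^\gamma$ on $D_k\cap\{\mu>0\}$, and $|\nu_\sigma|=\varsigma_1$ on $\{\mu_0>0\}$. Summing a geometric series,
$$Q_0\{x\in\mathbb R^d:|\nu_\sigma(x)|\le u\}\le C\varsigma_2(u/\varsigma_1)^\alpha\qquad\text{for all }u>0 .$$
This is at most $c_2u^\alpha$ for $\varsigma_2$ small.

*Design, part (b).* For $\kappa<\infty$, (5.4) reads $Q_0(D_k)\asymp w_k^\kappa$, and $w_k$ decreases geometrically. For $\kappa=\infty$, $w_k=1$. Near $K$, $\mu_0$ is bounded below on its support. So (b) holds.

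*Design, part (a).* Take $r\le r_1=\rho_1$. The condition is clear if $|x_1|\ge r_0$, so let $x\in D_k$ with $\mu(x)>0$. We have $w_i\asymp\rho_i^\zeta$ with $\zeta=\alpha\gamma/(a\kappa)\ge0$. Hence $\mu\lesssim(\rho_k+r)^\zeta$ on $B(x,2r)$.

If $r\le2\rho_k$, a fixed proportion of $B(x,r)$ lies in $D_k\cap\{\mu>0\}$. Otherwise let $i$ be the least index with $2\rho_i<r$. Then $\rho_i\ge r/8$ and $D_i\subset B(x,r)$. In both cases $\mu\gtrsim(\rho_k+r)^\zeta$ on a fixed proportion of $B(x,r)$, which proves (a).

#### 5.1.4. Final lower bound

Let $k$ be the least index with $h_k^{2\gamma(1+\alpha/\kappa)+2s}\le1/n$. Let the signs vary in $D_k$ only, the others being $+1$. Take $\delta=h_k$, $t=h_k^\gamma$ and $w=w_k$.

Property (A2) follows from (5.4). By (5.3), (A3) holds with $\Psi_j=2\varsigma_1\varsigma_2wt\mathbf 1_{A_j}$, since
$$\delta^{2\bar\beta}\|\Psi_j\|_2^2\lesssim h_k^{2\bar\beta+d}w^2t^2\le1/n .$$
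As $t^{\alpha+\iota}\asymp n^{-\tau(\kappa)}$, (5.2) proves (i) for $\alpha>0$.

For (ii), use a single block, made of the $h$-cells in $[\rho_1,2\rho_1]^d$, with $h=n^{-1/(2\gamma(1+\alpha)+2s)}$ and $w=h^{\alpha\gamma}$. The same checks apply, with constants independent of $n$.

For (i) with $\alpha=0$, use this single block and the fixed density $\mu=\varsigma_2(\mu_0+\mathbf 1_{[\rho_1,2\rho_1]^d})$. It satisfies $D(\kappa)$ for every $\kappa$, and the Margin assumption holds because $Q_0(\mathbb R^d)\le c_2$. Now $\Psi_j=2\varsigma_1\varsigma_2h^\gamma\varphi((\cdot-x_j)/h)$, and the rest is unchanged.

For (iii), take $g=\varpi$, $\delta=h=n^{-1/(2\gamma+2s)}$, $t=h^\gamma$ and $w=1$. Choose $\omega,\omega_1\in C_c^\infty$ with $\omega=1$ and $\omega_1=0$ on $K$, and $\int\omega_1=1$. For a function $v$ specified below, put
$$\nu_\sigma=\varsigma_1\Big(\omega v-\omega_1\textstyle\int\omega v+\sum_j\sigma_j\psi_j\Big),\qquad f_\sigma=\varpi+\nu_\sigma .$$
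In both cases below, the Plug-in assumption, (A1) and (A3) hold for $\varsigma_1$ small. It remains to check the Margin assumption and (A2).

*Case $\alpha\gamma<1$.* Use the cells of a cube $D=[0,\rho]^d\subset K$ with $\rho^d\asymp t^\alpha$. Take $v(x)=\sum_i\operatorname{dist}(x_i,[0,\rho])^\gamma$, and replace $\varphi$ by $\prod_i(y_i(1-y_i))_+^\gamma$. Then (A2) holds. Since $\alpha\gamma<1$,
$$\int_K|\nu_\sigma|^{-\alpha}\lesssim\rho^dt^{-\alpha}\int_{(0,1)^d}\varphi^{-\alpha}+\int_{K\setminus D}v^{-\alpha}\lesssim1 .$$
Markov's inequality gives the Margin assumption.

*Case $\alpha=1\le\gamma$.* Take $v(x)=x_1$. Use $J\asymp h^{1-d}$ disjoint translated cells in $B(0,r_0)$ whose corners $x_j$ have first coordinate $-h/2$. Multiply $\varphi$ by a constant $c'\le1/2$, small enough that $|\partial_1\psi_j|\le1/2$. The function $x_1+\sum_j\sigma_j\psi_j$ then has slope at least $1/2$ in $x_1$, which gives the Margin assumption. Property (A2) holds for the sets $A_j\cap\{|x_1|\le c't/2\}$. ∎

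**Remark.** Suppose $1<\kappa\le\alpha$ in (i), so that $w_k\le h_k^\gamma$. Replace $m$ by a smooth periodic bump $0\le\tilde m\le m$, and shrink $A_j$ to a cube on which $\tilde m=1$. Also smooth the cut-off in $\mu_0$ symmetrically over $3r_0/4\le|x_1|\le r_0$. The proof of the risk bound is unchanged, and now $\mu\in\Sigma(\gamma,L)$. Taking $\kappa<2$ shows that, for $\alpha>1$, the lower bound on $\mu$ cannot be removed from [7, Theorem 2].

### 5.2. Proof of Theorem 2

Put $t=h^\gamma$, $u_0=t^{\alpha/\kappa}$ and $w(x)=h^{-d}Q(B(x,2h))$. The choice of $h$ means that $h^{-s}n^{-1/2}=tu_0$.

#### 5.2.1. A first inequality

For $Q$-almost every $x\in K$, we have $w(x)>0$ and part (a) applies. By compactness, $\int_E(e^\top U)^2\ge c$ for every unit vector $e$ and every $E\subset B(0,1)$ of measure at least $c_3$. So the least eigenvalue of $\Gamma(x)$ is at least $c\,w(x)$. Consequently
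$$\int|\phi_x|\,dQ\le C,\qquad \|\phi_x\|_{H^r}\le C_r\,w(x)^{-1}h^{-d/2-r}.$$

By construction, $\int\phi_xP\,dQ=P(x)$ for every polynomial $P$ of degree at most $\ell$. Hence $|\theta(\phi_x)-\nu(x)|\le C_0t$ for some $C_0\ge1$. Lemma A.2, with $R=1/h$ and $R^d\le n$, gives
$$\mathbb P\big(|\hat\theta(\phi_x)-\theta(\phi_x)|\ge z\big)\le Ce^{-czw(x)/(tu_0)}.$$
If $x$ is misclassified and $|\nu(x)|>2C_0t$, this deviation is at least $|\nu(x)|/2$. By the Margin assumption,
$$\mathbb E\,d_{f,g}(\hat G,G_K^\star)\lesssim t^{1+\alpha}+\int_{K\cap\{|\nu|>t\}}|\nu|\,e^{-cw|\nu|/(tu_0)}dQ.\tag{5.5}$$

#### 5.2.2. Control of the low-density region

We claim that, for $\kappa<\infty$,
$$Q\{x\in K:w(x)\le u\}\lesssim u^\kappa.\tag{5.6}$$
Among the points of this set with $\mu>0$ and $w>0$, choose a maximal family $(x_i)$ at mutual sup-distance greater than $2h$. The cubes $B(x_i,2h)$ cover the set up to a $Q$-null set, and the cubes $B(x_i,h)$ are disjoint.

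By Markov's inequality, $\mu>2w(x_i)/c_3$ on a part of $B(x_i,h)$ of measure at most $c_3h^d/2$. By (a), it follows that $c_3w(x_i)\le\mu\le2u/c_3$ on a part of measure at least $c_3h^d/2$. Thus
$$Q(B(x_i,2h))\le2c_3^{-2}\,Q\big(B(x_i,h)\cap\{\mu\le2u/c_3\}\big).$$
Summing over $i$ and using (b) proves (5.6). For $\kappa=\infty$, (a) and (b) give $w\ge c$ directly.

Next, cover $K$ by $O(h^{-d})$ cubes $I$ of side $h$. On $I$ we have $w\ge h^{-d}Q(I)$, so
$$\int_Kw^{-1}dQ\le C.\tag{5.7}$$

#### 5.2.3. Conclusion of the proof

Let $\kappa<\infty$. Since $ze^{-cz}\lesssim e^{-cz/2}$, the integral in (5.5) is at most
$$Ctu_0\int_Kw^{-1}e^{-cw/(2u_0)}dQ .$$
For $\kappa=1$, this is $O(t^{1+\alpha})$ by (5.7). For $\kappa>1$, split according to $2^{j-1}u_0<w\le2^ju_0$ and use (5.6). This gives the bound
$$Ctu_0^\kappa\sum_{j\in\mathbb Z}2^{j(\kappa-1)}e^{-c2^j}\lesssim t^{1+\alpha}.$$

Let $\kappa=\infty$, so that $u_0=1$ and $w\ge c$. Split according to $2^{j-1}t<|\nu|\le2^jt$, and use the Margin assumption and $\int|\nu|\,dQ\le2$. The integral is at most
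$$Ct^{1+\alpha}\sum_{j\ge1}2^{j(1+\alpha)}e^{-c2^j}+2e^{-ct_0/t}\lesssim t^{1+\alpha}.$$
In all cases $\mathbb E\,d_{f,g}\lesssim t^{1+\alpha}$, which is the stated rate. ∎

### 5.3. Proof of Theorem 3

#### 5.3.1. A first inequality

Put $t=h^\gamma$, so that $n^{-1/2}\asymp t^{1+\alpha+b}$. For a function $\Phi$ of the form (3.2), let
$$\mathcal E(\Phi)=\sum_{I\in\mathcal I}\int\chi\big((x-x_I)/h\big)\,|\nu(x)|\,dQ(x)-\theta(\Phi).$$
The contribution of the cube $I$ is the integral of $\chi\cdot(|\nu|-\nu S(P_I))\ge0$. Let $\hat\Phi$ be the selected function. At a misclassified point of $I$ we have $\nu S(\hat P_I)\le0$ and $\chi=1$. Hence $d_{f,g}(\hat G^\circ,G_K^\star)\le\mathcal E(\hat\Phi)$.

Let $\Phi_\nu$ be built from the true $\nu$. Inactive cubes contribute nothing to $\mathcal E(\Phi_\nu)$. For an active cube, $|u_I-P_I|\le C_0$ on $B(0,2)$, so only the points with $|\nu|\le(C_0+1)t$ contribute. The doubled cubes lie in $K'$ and have bounded overlap, so $\mathcal E(\Phi_\nu)\lesssim t^{1+\alpha}$. By the definition of $\hat\Phi$,
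$$d_{f,g}(\hat G^\circ,G_K^\star)\le Ct^{1+\alpha}+2\max_\Phi|\hat\theta(\Phi)-\theta(\Phi)|.\tag{5.8}$$

#### 5.3.2. Control of the stochastic term

Fix any $\nu\in\mathcal V$. If $\gamma>1$ and $I$ is active, put $T_I=1\vee\sup_{B(0,2)}\|\nabla u_I\|$. In all other cases put $T_I=1$. The coefficients of $P_I$ are then $O(T_I)$.

For $T=1,2,4,\dots$, let $\Phi^{(T)}$ be the part of (3.2) coming from the cubes with $T\le T_I<2T$. If $\gamma\le1$, only $T=1$ occurs. If $\gamma>1$, only $T\lesssim h^{1-\gamma}$ occurs. By Lemma A.4, $\Phi^{(T)}$ has $O(M_T)$ terms, where
$$M_1=h^{-d},\qquad M_T=h^{-d}T^{-1/(\gamma-1)}\quad(T\ge2).$$

We claim that, as $\nu$ varies, $\Phi^{(T)}$ takes at most $e^{Cy_T}$ values, where $y_T=M_T$ if $d\ge2$ and $y_T=M_T\log(2T)$ if $d=1$. This is clear for $T=1$.

For $T\ge2$ we code the polynomials one from another, in the spirit of [5]. Consider the forest formed by the cubes of $\Phi^{(T)}$ and all their dyadic ancestors of half-side at most $1$. An ancestor $I'$ that is $k$ generations up is active, and $T_{I'}\ge T2^{-k(\gamma-1)}$. By Lemma A.4, that generation has at most
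$$C(2^kh)^{-d}\min\{1,2^kT^{-1/(\gamma-1)}\}$$
nodes. Summing over $k$, the forest has $O(y_T)$ nodes.

There are $O(1)$ roots, each with $O(1)$ possible polynomials. The polynomials of a child of half-side $\lambda$ and of its parent both approximate $\nu$ on the child within $C\lambda^\gamma$, after rescaling. So the parent's polynomial leaves $O(1)$ possibilities for the child's. The forest and its polynomials can thus be described with $O(1)$ bits per node, which proves the claim.

By Lemma A.3, Lemma A.2 applies to $\Phi^{(T)}$ with $A\asymp(M_Th^d/T)^{1/2}$ and $R=T/h$. We also have $y_TR^d\lesssim n$. Indeed, $M_TR^d$ is a multiple of a power of $T$, so it suffices to check the two endpoints, using $\bar\beta>d/2$:

- At $T=1$ it equals $h^{-2d}$, while $n\gtrsim t^{-2(1+b_0)}\ge t^{-2}h^{-2d}$.
- At $T=h^{1-\gamma}$ it equals $t^{-d}h^{1-d}$, while $n\gtrsim t^{-2(1+b_1)}\ge t^{-1-d}h^{1-d}$.

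The spare power of $t$ absorbs the logarithm. Lemma A.2 and a union bound now give
$$\mathbb E\max|\hat\theta(\Phi^{(T)})-\theta(\Phi^{(T)})|\lesssim AR^{\bar\beta}\sqrt{y_T/n}.$$
The right side is of order $t^{-b_0}n^{-1/2}$ for $T=1$. For $T\ge2$ it is of order
$$t^{-b_0}n^{-1/2}\,T^{\bar\beta-1/2-1/(\gamma-1)}\sqrt{y_T/M_T}.$$

The exponent of $T$ has the sign of $b_1-b_0$, and at $T=h^{1-\gamma}$ this power of $T$ equals $t^{b_0-b_1}$. The sum over dyadic $T$ is therefore at most $C\Lambda_nt^{-b}n^{-1/2}\asymp\Lambda_nt^{1+\alpha}$. With (5.8), this proves the upper bound.

#### 5.3.3. Lower bound

If $b=b_0$, use the construction of Theorem 1(ii). Suppose now that $b_1>b_0$, so that $\gamma>1$. We keep the notation of Section 5.1 and put
$$t=\delta=h^\gamma=n^{-1/(2(1+\alpha+b_1))},\qquad w=t^{\alpha-1},\qquad v(x)=x_1+\dots+x_d .$$
Let $\omega$ be smooth, supported in $B(0,r_0/2)$ and equal to $1$ on $B(0,r_0/4)$. Choose $J\asymp h^{1-d}$ points $x_j\in\{v=0\}\cap B(0,r_0/8)$ at mutual sup-distance greater than $4h$. Define
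$$\nu_\sigma=\varsigma_1\Big(\nu_0+\omega v+\frac t2\sum_j\sigma_j\chi\big((\cdot-x_j)/h\big)\Big),\qquad A_j=B(x_j,h/2)\cap\{|v|\le t/4\}.$$
For $\varsigma_1$ small, $\nu_\sigma\in\mathcal V$. Also $\mathrm{Leb}(A_j)\asymp th^{d-1}$.

Let $E$ be the union of the sets $A_j+tk$, $k\in\{0,\dots,N\}^d$. Since $t=o(h)$, the set $A_j+tk$ lies in $B(x_j,h)$, where $\nu_\sigma=\varsigma_1(v+\sigma_jt/2)$. For $k\ne0$ we have $3t/4\le v\le Ct$ on this set. Hence $\sigma_j\nu_\sigma\asymp t$ on $A_j$, and $\nu_\sigma\asymp t$ is positive on the rest of $E$. The function
$$\vartheta_\sigma=wt\sum_j\Big(\sigma_j\Delta_t\mathbf 1_{A_j}+2\sum_{k\ne0}\binom Nk\mathbf 1_{A_j+tk}\Big)$$
has the same signs on $E$, and $|\vartheta_\sigma|\asymp wt$ there. Its integral is positive, of order $t^{1+\alpha}$, and independent of $\sigma$. Put $z=2\int\vartheta_\sigma/\int\mu_0$ and
$$\mu_\sigma=\varsigma_2\Big((1+z\mathbf 1_{\{x_1<0\}})\mu_0+\varsigma_1\frac{\vartheta_\sigma}{\nu_\sigma}\mathbf 1_E\Big).$$
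Then $\int\nu_\sigma\mu_\sigma=0$ and $\mu_\sigma\asymp\varsigma_2(\mu_0+w\mathbf 1_E)$.

Choose $g_\sigma\asymp1/\varsigma_2$ so that $g_\sigma\mu_\sigma$ is the probability density proportional to $\mu_0+w\mathbf 1_E$, and let $f_\sigma=g_\sigma+\nu_\sigma$. For $\varsigma_2$ small, $f_\sigma\ge g_\sigma/2$, so (A1) holds.

The set $E$ has $\mu_\sigma$-mass of order $\varsigma_2t^\alpha$. This gives (A2) and, for $\varsigma_2$ small, the Margin assumption on $\mathbb R^d$. Finally, (A3) holds with $\Psi_j=2\varsigma_1\varsigma_2wt\mathbf 1_{A_j}$, because
$$t^{2\bar\beta}\|\Psi_j\|_2^2\lesssim t^{2\bar\beta+2\alpha+1}h^{d-1}=t^{2(1+\alpha+b_1)}=1/n .$$
The lower bound follows from (5.2). ∎

### 5.4. Proof of Proposition 1

Put $t=n^{-1/(2(2+\alpha))}$ and fix $s<s'<\gamma$. Let $\omega$ be smooth, supported in $K'$ and equal to $1$ on $K$. Let $(e_k)_{k\in\mathbb Z^d}$ be the trigonometric basis of a cube containing $K'$ in its interior. For a linear functional $\vartheta$, put
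$$\|\vartheta\|_*^2=\sum_k(1+\|k\|)^{-2s'}|\vartheta(\omega e_k)|^2 .$$
The variance bound in the proof of Lemma A.2 gives
$$\mathbb E\|\hat\theta-\theta\|_*^2\lesssim n^{-1}\sum_k(1+\|k\|)^{2\bar\beta-2s'}\lesssim n^{-1}.$$

We may assume $\mathcal F^\circ_{\rm plug}(Q)\neq\emptyset$, so that $Q(K')<\infty$. Let $\hat\nu\in\mathcal V$ minimize $\|\hat\theta-\hat\nu Q\|_*$ up to $n^{-1/2}$, and put $u=\hat\nu-\nu$. Then $\mathbb E\|uQ\|_*\lesssim n^{-1/2}$.

The function $\omega u$ is bounded in $H^{s'}$. Expanding it in $(e_k)$ and applying the Cauchy–Schwarz inequality gives $\int\omega^2u^2dQ\lesssim\|uQ\|_*$. At points misclassified by $\{\hat\nu\ge0\}$ we have $|\nu|\le|u|$. Therefore
$$\mathbb E\,d_{f,g}\le c_2t^{1+\alpha}+t^{-1}\,\mathbb E\int_Ku^2dQ\lesssim t^{1+\alpha}.$$

For the lower bound, take $\omega$ as in Section 5.3.3, and let $E=\{x\in B(0,r_0/4):t\le|x_1|\le2t\}$. Put
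$$\mu=\varsigma_2(\mu_0+t^{\alpha-1}\mathbf 1_E),\qquad\nu_\pm=\varsigma_1(\nu_0\pm\omega x_1),\qquad g=1/Q(\mathbb R^d),\qquad f_\pm=g+\nu_\pm .$$
As before, both pairs lie in $\mathcal F_{\rm plug}^\circ(Q)$.

Pair each $x\in E$ with its reflection $x'$ in $\{x_1=0\}$. For Laplace noise, $|\eta(z-x)-\eta(z-x')|\lesssim t\,\eta(z)$. The two densities of $Z_1^{(1)}$ thus differ by at most $Ct^{2+\alpha}\eta(z)$, and both exceed $c\,\eta(z)$. Their $\chi^2$ divergence is $O(1/n)$.

On $E$ we have $\nu_+=-\nu_-$ and $|\nu_\pm|\asymp t$, and $Q(E)\asymp t^\alpha$. The testing argument of Section 5.1.1 gives a risk at least $ct^{\alpha+\iota}$. ∎

## Appendix

**Lemma A.1.** *Let $N\ge1+\max_i\beta_i$ and $0<\delta\le1$. Let $p_0\ge c\mu_0$ and $p_1=p_0+\Delta_\delta\Psi$ be probability densities, with $\Psi\in L^2$ supported in $B(0,1)$. Then*
$$\int\big(\sqrt{p_1*\eta}-\sqrt{p_0*\eta}\big)^2\lesssim\delta^{2\bar\beta}\|\Psi\|_2^2+\delta^N\|\Psi\|_1 .$$

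*Proof.* Choose $R_0$ with $\mathbb P(\varepsilon\in B(0,R_0))\ge3/4$. For every $z$, the first coordinate of $z-\varepsilon$ lies in $[-r_0,r_0]$ with probability at most $1/4$. Hence
$$p_0*\eta(z)\ge\tfrac c2\inf_{B(z,R_0)}\varpi\gtrsim\varpi(z).$$

Let $\mathcal K$ be a real Schwartz function on $\mathbb R$ such that $\mathcal F[\mathcal K]$ is compactly supported and equals $1$ on an interval $[-\xi_0,\xi_0]$, $\xi_0\geq1$, outside which the bounds of the Noise assumption hold. Put $\tilde\eta=\bigotimes_i(\eta_i-\eta_i*\mathcal K)$ and write
$$(p_1-p_0)*\eta=q+q',\qquad q=\Psi*\Delta_\delta\tilde\eta,\qquad q'=\Psi*\Delta_\delta(\eta-\tilde\eta).$$

The function $\eta-\tilde\eta$ is a finite sum of tensor products, each containing a factor $\eta_i*\mathcal K$. The $N$-th difference of this factor has $L^1$ norm at most $\delta^N\|\mathcal K^{(N)}\|_1$. So $\|q'\|_1\lesssim\delta^N\|\Psi\|_1$.

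Next, $\mathcal F[q](\xi)=\mathcal F[\Psi](\xi)\prod_i\mathfrak m_i(\xi_i)$, where
$$\mathfrak m_i(\xi)=(1-e^{\mathrm i\delta\xi})^N\,\mathcal F[\eta_i](\xi)\,(1-\mathcal F[\mathcal K](\xi)).$$
The Noise assumption gives
$$|\mathfrak m_i(\xi)|+|\mathfrak m_i'(\xi)|\lesssim\min(1,|\delta\xi|)^{N-1}|\xi|^{-\beta_i}\le\delta^{\beta_i}.$$
By Plancherel's identity and the support condition on $\Psi$,
$$\int\frac{q^2}{\varpi}\asymp\sum_{\mathcal J\subset\{1,\dots,d\}}\Big\|\Big(\prod_{i\in\mathcal J}\partial_i\Big)\mathcal F[q]\Big\|_2^2\lesssim\delta^{2\bar\beta}\|\Psi\|_2^2 .$$

Finally, the integrand of the lemma is at most
$$\min\Big\{|q+q'|,\ \frac{(q+q')^2}{p_0*\eta}\Big\}\le2|q'|+\frac{4q^2}{p_0*\eta}.\qquad∎$$

**Lemma A.2.** *Let $\phi\in C_c^\infty$ and $R\ge1$. Suppose that $\|\phi\|_{H^r}\le AR^r$ for $r=\bar\beta$ and $r=\bar\beta+d$. For any $Q$ and any $y>0$, with probability at least $1-4e^{-y}$,*
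$$|\hat\theta(\phi)-\theta(\phi)|\le CAR^{\bar\beta}\big(\sqrt{y/n}+R^{d/2}y/n\big).$$

*Proof.* We have $|\mathcal F[\eta](\xi)|^{-1}\lesssim(1+\|\xi\|)^{\bar\beta}$, and the observations have densities bounded by $\|\eta\|_\infty$. Hence
$$\operatorname{Var}\phi^\eta(Z)\le\|\eta\|_\infty\|\phi^\eta\|_2^2\lesssim\|\phi\|_{H^{\bar\beta}}^2 .$$
Splitting the inversion integral at $\|\xi\|=R$ and applying the Cauchy–Schwarz inequality,
$$\|\phi^\eta\|_\infty\lesssim R^{d/2}\|\phi\|_{H^{\bar\beta}}+R^{-d/2}\|\phi\|_{H^{\bar\beta+d}}\lesssim AR^{\bar\beta+d/2}.$$
Apply Bernstein's inequality to each sample. ∎

**Lemma A.3.** *Let $\Phi$ be a sum of at most $M$ terms of (3.2) whose polynomials have coefficients $O(T)$, with $T\ge1$. Then, for $r>1/2$,*
$$\|\Phi\|_{H^r}\le C_r(Mh^d/T)^{1/2}(T/h)^r.$$

*Proof.* Let $F=\chi S(P)$. On each line, $P$ has a bounded number of intervals of monotonicity. Therefore $\int_{B(0,2)}|\partial_iP|\mathbf 1_{\{|P|\le1\}}\le C$. For $k\ge1$ the chain rule gives
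$$|\partial_i^kF|\le C_kT^{k-1}\big(1+|\partial_iP|\mathbf 1_{\{|P|\le1\}}\big)\mathbf 1_{B(0,2)}.$$
Thus $\|\partial_iF\|_1\lesssim1$ and $\|\partial_i^kF\|_2^2\lesssim T^{2k-1}$. After rescaling and summing over cubes with bounded overlap,
$$\|\Phi\|_\infty\lesssim1,\qquad\|\Phi\|_2^2\lesssim Mh^d,\qquad\|\partial_i\Phi\|_1\lesssim Mh^{d-1},\qquad\|\partial_i^k\Phi\|_2^2\lesssim Mh^{d-1}(T/h)^{2k-1}.$$

The first and third bounds give $\|\Phi(\cdot+y)-\Phi\|_2^2\lesssim Mh^{d-1}\|y\|$. Taking $y$ of length $1/\rho$ along each axis, we get
$$\int_{\rho\le\|\xi\|_\infty\le2\rho}|\mathcal F[\Phi]|^2\lesssim Mh^{d-1}/\rho .$$
Use the second bound for $\|\xi\|_\infty\le1$, this estimate for dyadic $1\le\rho\le T/h$, and the fourth bound with $k>r$ beyond. Since $r>1/2$, the total is $\|\Phi\|_{H^r}^2\lesssim Mh^{d-1}(T/h)^{2r-1}$. ∎

The last lemma is in the spirit of Yomdin's estimates for level sets of smooth functions [12].

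**Lemma A.4.** *Let $\gamma>1$, $\nu\in\mathcal V$, $\lambda\le1$ and $T\ge1$. At most $C\lambda^{-d}T^{-1/(\gamma-1)}$ active dyadic cubes of half-side $\lambda$ meet $K$ and satisfy $T_I\ge T$.*

*Proof.* By summing a geometric series, it suffices to count the cubes with $T\le T_I<2T$. We may assume that $T$ exceeds a large constant and that $T\lesssim\lambda^{1-\gamma}$.

Put $u(y)=\lambda^{-\gamma}\nu(\lambda y)$, so that $u\in\Sigma(\gamma,L)$. In the variable $y$, all the doubled cubes lie in a cube $\Omega$ of side $C/\lambda$.

On each doubled cube being counted, $u$ has a zero, so $|u|\le C_1T$. There, $\nabla u$ is within $O(1)$ of a vector of polynomials of bounded degree whose supremum is at least $T/2$. So, for some $i$ and some constant $c_1>0$, a fixed proportion of the doubled cube lies in
$$E_i=\{y\in\Omega:|u(y)|\le C_1T,\ |\partial_iu(y)|\ge c_1T\}.$$
By bounded overlap, the number of cubes is at most $C\sum_i\mathrm{Leb}(E_i)$.

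Consider a segment parallel to the $i$-th axis, of length $c'T^{1/(\gamma-1)}$ with $c'$ small. On it, $\partial_iu$ is within $c_1T/4$ of a polynomial $p$ of degree less than $\ell$. The trace of $E_i$ on the segment lies in $\{|p|\ge3c_1T/4\}$, which has a bounded number of components.

On each component $|\partial_iu|\ge c_1T/2$, so $u$ is monotone and $\{|u|\le C_1T\}$ has length at most $4C_1/c_1$. Thus $E_i$ meets the segment in a set of bounded length.

Each line of $\Omega$ is covered by $O(\lambda^{-1}T^{-1/(\gamma-1)})$ such segments. Fubini's theorem gives $\mathrm{Leb}(E_i)\lesssim\lambda^{-d}T^{-1/(\gamma-1)}$. ∎
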